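\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\mathbin{{\scriptstyle\#}_{#1}}}
\newcommand\lp[1]{\mathbin{\triangleright_{#1}}}
\newcommand\rp[1]{\mathbin{\triangleleft_{#1}}}
\newcommand\celto{\Rightarrow}
\newcommand\submol{\sqsubseteq}
\newcommand\un{\varepsilon}
\newcommand\hole{{-}}
\newcommand\cyl{\mathrm{C}}
\newcommand\cE{\mathsf{E}}
\newcommand\cF{\mathsf{F}}
\newcommand\cG{\mathsf{G}}
\newcommand\cH{\mathsf{H}}
\newcommand\cP{\mathsf{P}}
\newcommand\cQ{\mathsf{Q}}
\newcommand\dual{\mathsf{D}}
\newcommand\Winv{\mathcal{W}}
\DeclareMathOperator{\pd}{Pd}
\DeclareMathOperator{\eqv}{Eqv}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
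\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheoremstyle{dfn}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{ {\normalfont\sffamily(#3).}}}
\theoremstyle{dfn}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{exm}{Example}
\setlist{itemsep=0pt,parsep=0pt,topsep=1ex}

\title{The division lemma by sliding cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chanavat and Hadzihasanovic that weakly invertible round contexts in a diagrammatic set have weakly invertible weak inverses, and with it of the division lemma.
We rewrite contexts by two kinds of reversible moves, and observe that the naturality square of a move is either an equation or another move.
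This supplies all the natural equivalences at once, and the inverse is then given by a one-line recursion.
We assume only the basic combinatorics of molecules.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Every coinductive notion of sameness in higher category theory raises the same practical question:
\begin{center}
\emph{how does a finite argument produce infinitely many coherence cells?}
\end{center}
One may answer in two ways.
\begin{itemize}
\item \emph{By closure.} One studies the whole coinductive class, and proves it stable under each operation that one intends to use.
\item \emph{By rewriting.} One chooses a stock of elementary moves such that the coherence cell of a move is again a move, and never leaves this stock.
\end{itemize}
We apply the second method to the \emph{division lemma}, according to which whiskering with an equivalence can be undone up to higher equivalence.
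For strict $\omega$-categories, this is due to Lafont, M\'etayer, and Worytkiewicz \cite{LMW}, see also \cite[Lemma 20.1.10]{Poly}; Fujii, Hoshino, and Maehara \cite{FHM} have taken this circle of ideas to Batanin--Leinster weak $\omega$-categories.
In a diagrammatic set, units are weak and only round diagrams can be compared by an equivalence.
Chanavat and Hadzihasanovic found the appropriate statement in this setting, as a foundation for their model structures \cite{CHmodel}.

\begin{thm*}[{\cite[Theorem 5.22]{CH}}]
Let $\cE$ be a weakly invertible round context in a diagrammatic set.
Then there is a weakly invertible round context $\cE^*$, together with natural equivalences from $\cE^*\cE$ and from $\cE\cE^*$ to the identity contexts.
\end{thm*}

The proof in \cite{CH}, which is the only one that we know of, proceeds by closure.
It shows that natural equivalences can be composed, whiskered, and inverted.
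It then associates to a context a tower of ``rounded higher contexts'', proves three compatibility lemmas for this tower, and concludes with two inductions, one of them about an auxiliary factorisation preorder.

Our proof uses none of these steps.
We rewrite a context either by replacing a part away from the hole with an equivalent one, or by crossing a cylinder erected on a part that contains the hole.
Two choices make this stock of moves self-sufficient.
The first is that \emph{moves need not be round}.
A diagram in the hole then slides past a replacement by the strict interchange law, and past a cylinder by the next cylinder, with no padding; one unit at the start of a chain of moves restores roundness.
The second is that \emph{cylinders may be conjugated by any duality}.
Reversing a cylinder then amounts to changing one sign, so no natural equivalence ever has to be inverted.

After this, a single induction suffices.
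A weakly invertible context has the form $s \cp{} \cG(\hole) \cp{} t$ with $\cG$ one dimension lower, and a left inverse is
\[
(\vartheta a)^* \cp{} \cG^*(s^* \cp{} \hole \cp{} t^*) \cp{} \vartheta b,
\]
where $\vartheta$ relates $\cG^*\cG$ to the identity.
As in elementary group theory, if everything has a left inverse, then left inverses are two-sided.
Rewriting also gives a brief proof of the facts about equivalences that we need, so no result of \cite{CH} is assumed.
We do not reprove the closure theorem for arbitrary natural equivalences \cite[Theorem 3.22]{CH}, since we have no use for it.

Several ingredients are borrowed.
The notions in the statement come from \cite{CH}, which builds on \cite{Had20}.
So do partial cylinders, the idea that they witness the naturality of unitors, the cell in Lemma \ref{lem:invertor}, and the factorisation in Lemma \ref{lem:normal}.
Conjugation by $\vartheta$ is the classical proof that an equivalence of categories is fully faithful, and versions of it occur in \cite{LMW, FHM, CH}.
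Our formula for the cylinder on a pasting is the composition of cylinders of \cite{LMW}, and conjugation by dualities is the usual way to pass between lax and oplax transformations \cite{AM}.
Section \ref{sec:eqv} is an instance of coinduction ``up to'' \cite{San}; for related uses of coinduction on invertible cells, see \cite{Rice, Cha}.

\subsection*{Background on diagrammatic sets}

Our reference is the book \cite{Had24}.
In an \emph{oriented graded poset}, the elements covered by $x$ are divided into input faces $\Delta^- x$ and output faces $\Delta^+ x$.
Closed means downward closed.
For a finite closed subset $U$ and a sign $\alpha$, let $\Gamma_k^\alpha U$ consist of the $k$-dimensional elements of $U$ that lie in $\Delta^{-\alpha}y$ for no $y \in U$, together with the maximal elements of $U$ of dimension $< k$.
The \emph{boundaries} of $U$ are $\bd{k}{\alpha}U \coloneqq \cl \Gamma_k^\alpha U$ and $\bd{k}{}U \coloneqq \bd{k}{-}U \cup \bd{k}{+}U$; they are empty for $k < 0$.
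We drop $k$ when it is $\dim U - 1$, and put $\inter U \coloneqq U \setminus \partial U$.
One calls $U$ \emph{globular} if $\bd{j}{\alpha}\bd{k}{\beta}U = \bd{j}{\alpha}U$ for $j < k$, and \emph{round} if in addition $\bd{k}{-}U \cap \bd{k}{+}U = \bd{k-1}{}U$ for $k < \dim U$.

\emph{Molecules} are generated from the point by two operations.
The \emph{pasting} $U \cp{k} V$ is the pushout along $\bd{k}{+}U \cong \bd{k}{-}V$.
For round $U, V$ with the same dimension and boundaries, $U \celto V$ is their union along the boundary, with a new greatest element that has input $U$ and output $V$.
\emph{Atoms} are the point and the molecules $U \celto V$; every other molecule is a pasting of two smaller ones.
The \emph{submolecule} order $\submol$ is generated by $U, V \submol U \cp{k} V$, and $V \submol U$ is \emph{rewritable} if $V$ is round and $\dim V = \dim U$.

A \emph{regular directed complex} is an oriented graded poset in which each $\cl\{x\}$ is an atom.
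A \emph{map} of these is an order-preserving function $f$ that sends each $\bd{k}{\alpha}\cl\{x\}$ onto $\bd{k}{\alpha}\cl\{f(x)\}$, and is \emph{final} on it: two of its elements with the same image $y$ are joined in it by a zig-zag of elements with image $\geq y$.
It is \emph{cartesian} if it is a Grothendieck fibration of posets.
\emph{Diagrammatic sets} are presheaves on the category of atoms and cartesian maps.
Regular directed complexes and cartesian maps embed into diagrammatic sets, preserving pushouts of inclusions \cite[Section 2]{CHhtpy}.

We use the following facts from \cite{Had24}, none of which concerns equivalences.
\begin{enumerate}[label=(M\arabic*)]
\item \label{m:cat}
(Chapters 3 and 5.)
Molecules are globular regular directed complexes without non-trivial automorphisms, and atoms are round.
If $U$ is a molecule, $\bd{k}{\alpha}U$ is a molecule of dimension $\min\{k, \dim U\}$, round if $U$ is.
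Boundaries and pastings obey the laws of strict $\omega$-categories.
\item \label{m:paste}
(Section 7.1.)
If $\bd{k}{+}U \submol \bd{k}{-}V$, the pushout $U \lp{k} V$ along $\bd{k}{+}U$ is a molecule.
It equals $U' \cp{k} V$, where $U'$ is obtained by writing $\bd{k}{-}V$ as an iterated pasting with a factor $\bd{k}{+}U$, then putting $U$ in place of that factor.
Thus its $j$-boundaries are $\bd{j}{\alpha}U \cup \bd{j}{\alpha}V$ for $j > k$, and those of $V$ for $j \leq k$, except that $\bd{k}{-}U$ replaces $\bd{k}{+}U$ in the input $k$-boundary.
It is round if $V$ is round and $\dim U \leq \dim V = k+1$.
Dually, $V \rp{k} U$ is defined when $\bd{k}{-}U \submol \bd{k}{+}V$.
\item \label{m:subs}
(Chapter 4.)
If $V \submol U$ is rewritable, then $U \setminus \inter V$ is closed and contains $\partial U$.
Replacing $V$ with a round molecule $W$ of the same dimension and boundaries gives a molecule $U[W/V]$ with the same boundaries as $U$ in dimension $< \dim U$.
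In particular, it is round exactly when $U$ is.
\item \label{m:layer}
(Chapter 4, especially Proposition 4.3.17.)
An $(n+1)$-dimensional molecule can be written as $U_1 \cp{n} \cdots \cp{n} U_m$, with $U_i = \bd{n}{-}U_i \rp{n} \cl\{x_i\}$, where $x_1, \ldots, x_m$ lists its $(n+1)$-dimensional elements.
\item \label{m:dual}
(Chapter 7.)
For a sequence of signs $\sigma = (\sigma_k)_{k \geq 0}$, the \emph{dual} $\dual_\sigma$ exchanges the input and output faces of the $(k+1)$-dimensional elements whenever $\sigma_k = -$.
It preserves molecules, roundness, submolecules, and maps, and $\bd{k}{\alpha}\dual_\sigma U = \bd{k}{\sigma_k\alpha}U$ as sets.
\end{enumerate}

\subsection*{Structure of the article}

Section \ref{sec:diagrams} introduces contexts and cylinders, and Section \ref{sec:eqv} derives the basic properties of equivalences.
A reader who knows \cite{CH} will need from them only twisted cylinders (\ref{dfn:twisted}) and paths (\ref{dfn:path}).
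Section \ref{sec:natural} defines moves and shows that they yield natural equivalences.
Section \ref{sec:division} proves the main result (Theorem \ref{thm:main}) and the division lemma (Lemma \ref{lem:division}).

\section{Diagrams and cylinders} \label{sec:diagrams}

\subsection{Basic definitions}

We fix a diagrammatic set $X$ for the whole article.

\begin{dfn}[Pasting diagram]
A \emph{pasting diagram} is a morphism $u\colon U \to X$ from a molecule, its \emph{shape}.
It is \emph{round} or a \emph{cell} when $U$ is round or an atom.
Dimension, boundaries, pastings, subdiagrams, and substitution are inherited from shapes.
We write $u\colon v \celto w$ when $\bd{}{-}u = v$ and $\bd{}{+}u = w$.
Diagrams of equal dimension are \emph{parallel} if their input and output boundaries agree.
For parallel $v, w$ of dimension $k$, the set $\pd X(v,w)$ consists of the pasting diagrams $u$ of dimension $> k$ with $\bd{k}{-}u = v$ and $\bd{k}{+}u = w$.
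An omitted index in $\cp{}$, $\lp{}$, or $\rp{}$ is one less than the largest dimension of a factor.
\end{dfn}

\begin{dfn}[Context]
Let $v, w$ be parallel of dimension $n-1$.
The \emph{contexts of dimension $n$} are the operations $\pd X(v,w) \to \pd X(v',w')$ generated, under composition and starting from the identity $\hole$, by
\begin{enumerate}
\item \emph{pastings} $u \lp{n-1} \hole$ and $\hole \rp{n-1} u$ of a round $n$-dimensional diagram $u$ at a rewritable subdiagram $\bd{}{+}u \submol v$ or $\bd{}{-}u \submol w$, respectively;
\item \emph{promotions} $\cF_{v,w}\colon \pd X(v,w) \to \pd X(\cF v, \cF w)$, that is, restrictions of contexts $\cF$ of dimension $n-1$ on $\pd X(\bd{}{-}v, \bd{}{+}w)$.
\end{enumerate}
A context is \emph{weakly invertible} if it can be generated with every $u$, in every dimension, an equivalence in the sense of \ref{dfn:eqv}.
We usually leave promotions implicit.
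By convention, the identity is the only context of dimension $0$, and it counts as weakly invertible and round.
\end{dfn}

\begin{lem} \label{lem:whisker}
The contexts of dimension $n$ are the composites of whiskerings $r \cp{j} \hole$ and $\hole \cp{j} r$, where $j < n$ and $r$ is a pasting diagram of dimension $\leq n$.
\end{lem}
\begin{proof}
Pastings are whiskerings by \ref{m:paste}.
Conversely, consider $r \cp{j} \hole$ on $\pd X(v,w)$, and use induction on $m \coloneqq \dim r$.
For $m \leq j$, it is the identity.
For $m = j+1$, by \ref{m:layer} it is a composite of pastings of cells, promoted to dimension $n$.
For $m > j+1$, the interchange law
\[
r \cp{j} \hole = (r \cp{j} \bd{m-1}{-}v) \cp{m-1} (\bd{m-1}{+}r \cp{j} \hole)
\]
reduces us to the previous case and the inductive hypothesis.
The other side is dual.
\end{proof}

\begin{rmk} \label{rmk:contexts}
We use the following consequences freely.
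An $n$-dimensional subdiagram $z$ of an $n$-dimensional diagram $u$ is exhibited by an equation $u = \cH z$, with $\cH$ a context of dimension $n$.
By interchange and \ref{m:paste},
\begin{equation} \label{eq:whisker}
\cH(s \cp{n} t) = \cH s \cp{n} \cH t, \qquad \cH y \cp{n} p = y \lp{n} p, \qquad q \cp{n} \cH y = q \rp{n} y,
\end{equation}
where the last two pastings are at the subdiagrams exhibited by $\cH$.
In particular, $\hole \lp{n} p$ and $q \rp{n} \hole$ are contexts of dimension $n+1$ when $\dim p, \dim q \leq n+1$.
By \ref{m:layer}, an $(n+1)$-dimensional pasting diagram has the form $\cH_1 d_1 \cp{n} \cdots \cp{n} \cH_m d_m$, where the $d_i$ are its top-dimensional cells and the $\cH_i$ have dimension $n$.
\end{rmk}

\begin{dfn}[Round context] \label{dfn:round}
Let $\cF$ be a context on $\pd X(v,w)$, with $v, w$ round.
We let $\cF$ act also on a cell $\square\colon v \celto w$ freely attached to $X$; all our equations between contexts remain valid there.
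The \emph{shape of $\cF$} is the shape of $\cF\square$, and $\cF$ is \emph{round} if its shape is.

For round $a\colon v \celto w$, we have $\cF a = (\cF\square)[a/\square]$.
By \ref{m:subs}, the shapes of $\cF a$ and of $\cF$ have the same boundary, and $\cF a$ is round if and only if $\cF$ is.
It follows that round contexts are closed under composition.
\end{dfn}

\subsection{Degenerate diagrams}

\begin{dfn}[Degenerate diagram]
A pasting diagram is \emph{degenerate} if it factors through a surjective cartesian map onto a regular directed complex of smaller dimension.
\end{dfn}

\begin{dfn}[Partial cylinder]
Let $U$ be a molecule, $K \subseteq U$ a closed subset, and $I$ the poset $0^- < 1 > 0^+$.
The \emph{cylinder} $\cyl_K U$ is obtained from $I \times U$ by identifying, for each $x \in K$, the three elements over $x$.
Thus $(j,y) \leq (i,x)$ when $y \leq x$ and either $j \leq i$ or $y \in K$.
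Write $x^\alpha \coloneqq (0^\alpha, x)$.
The two \emph{ends} $U^-, U^+$ are oriented as $U$, and for $x \notin K$ we put
\[
\Delta^\alpha(1,x) \coloneqq \{x^\alpha\} \cup \{(1,y) \mid y \in \Delta^{-\alpha}x \setminus K\}.
\]
Let $\tau\colon \cyl_K U \to U$ be the projection.
For closed $V \subseteq U$, we write $\cyl V$ for $\tau^{-1}V = \cyl_{K \cap V}V$.
\end{dfn}

\begin{lem} \label{lem:cylinder}
The cylinder $\cyl U$ is a molecule, $\tau$ is a cartesian map, and
\begin{equation} \label{eq:boundary}
\bd{k}{\alpha}\cyl U = (\bd{k}{\alpha}U)^\alpha \cup \cyl(\bd{k-1}{-\alpha}U),
\end{equation}
with $(\bd{k}{\alpha}U)^\alpha$ as a submolecule.
If $U$ is round and $K \subseteq \partial U$, then $\cyl U$ is round.
\end{lem}
\begin{proof}
\emph{Boundaries.}
From the definition, $\Gamma_k^\alpha \cyl U$ consists of the $x^\alpha$ with $x \in \Gamma_k^\alpha U$ of dimension $k$, the $(1,x)$ with $x \in \Gamma_{k-1}^{-\alpha}U \setminus K$, and the maximal elements of $U$ of dimension $< k$ that lie in $K$.
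The right-hand side of (\ref{eq:boundary}) is the closure of these elements and of two further kinds, both redundant.
If $x \notin K$ is maximal of dimension $< k$, then $x^\alpha$ lies below $(1,x)$, which is on the list.
If $x \in \Gamma_{k-1}^{-\alpha}U \cap K$, then it lies in $(\bd{k}{\alpha}U)^\alpha$ by globularity.
This proves (\ref{eq:boundary}).

\emph{Roundness.}
Let $U$ be round, $K \subseteq \partial U$, and $k \leq \dim U$, and let $z \in \bd{k}{-}\cyl U \cap \bd{k}{+}\cyl U$ lie over $x$.
If $x \notin \bd{k-1}{}U$, then $z = x^- = x^+$ by (\ref{eq:boundary}), so $x \in K \cap \bd{k}{-}U \cap \bd{k}{+}U \subseteq \bd{k-1}{}U$, which is absurd.
If $x \in \bd{k-1}{\alpha}U$ for exactly one $\alpha$, then $z = x^\alpha$ by (\ref{eq:boundary}).
If this holds for both signs, then $z \in \cyl(\bd{k-2}{}U)$.
In either case $z \in \bd{k-1}{}\cyl U$.
So $\cyl U$ is round as soon as it is globular.

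\emph{Molecules.}
We show by induction on the size of $U$ that $\cyl U$ is a molecule with $(\bd{k}{\alpha}U)^\alpha \submol \bd{k}{\alpha}\cyl U$.
The second claim follows from the first by induction on $k$: it is an equality for $k = 0$, and for $k > 0$ equation (\ref{eq:boundary}) reads
\[
\bd{k}{-}\cyl U = \bd{k}{-}U \lp{k-1} \cyl(\bd{k-1}{+}U), \qquad
\bd{k}{+}\cyl U = \cyl(\bd{k-1}{-}U) \rp{k-1} \bd{k}{+}U.
\]
The first claim is clear if $K = U$ or $U$ is a point.
Suppose that $U = (V \celto W)$ has dimension $n$ and $K \subseteq \partial U$.
Then $\cyl U$ consists of a greatest element and of its two $n$-boundaries, which are the molecules $U \lp{} \cyl W$ and $\cyl V \rp{} U$.
By \ref{m:paste} and (\ref{eq:boundary}) for $V$ and $W$, both have the same $k$-boundaries as $\cyl U$ for $k < n$.
So $\cyl U$ is globular, hence round, and therefore it is the atom $(U \lp{} \cyl W) \celto (\cyl V \rp{} U)$.

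Otherwise, $U = V \cp{k} W$ with $V, W$ smaller.
Put $V_0 \coloneqq (\bd{k+1}{-}V)^-$ and $W_0 \coloneqq (\bd{k+1}{+}W)^+$.
By the inductive hypothesis, $A \coloneqq V_0 \lp{k} \cyl W$ and $B \coloneqq \cyl V \rp{k} W_0$ are molecules, with union $\cyl U$.
By \ref{m:paste} and (\ref{eq:boundary}),
\[
\bd{k+1}{+}A = V_0 \cup \cyl(V \cap W) \cup W_0 = \bd{k+1}{-}B,
\]
and this set is $A \cap B$.
Hence $\cyl U = A \cp{k+1} B$.

\emph{The projection.}
The closure of an element over $x$ is either a copy of $\cl\{x\}$ or $\cyl(\cl\{x\})$.
By (\ref{eq:boundary}), $\tau$ sends $\bd{k}{\alpha}\cyl(\cl\{x\})$ onto $\bd{k}{\alpha}\cl\{x\}$, and each fibre is a point or a copy of $I$, hence connected.
So $\tau$ is a map.
The cartesian lift of $y \leq x$ below $(i,x)$ is $(i,y)$.
\end{proof}

\begin{dfn}[Twisted cylinder] \label{dfn:twisted}
For a sequence of signs $\sigma$, let $\cyl_K^\sigma U \coloneqq \dual_\sigma \cyl_K \dual_\sigma U$.
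By \ref{m:dual}, this is a molecule, and $\tau$ is a cartesian map from it to $U$.
For $u\colon U \to X$, we let $\cyl_K^\sigma u \coloneqq u \circ \tau$, and write $\cyl u$ when $K$ and $\sigma$ are understood.
If $n = \dim u$, then $\cyl u$ depends only on $K$ and $\sigma_0, \ldots, \sigma_n$, and $U^{\sigma_n\alpha} \submol \bd{n}{\alpha}\cyl_K^\sigma U$.
We call this the \emph{distinguished copy} of $u$ in $\bd{n}{\alpha}\cyl u$.
\end{dfn}

\begin{lem} \label{lem:twisted}
Let $u\colon v \celto w$ be an $n$-dimensional pasting diagram of shape $U$, and let $K \subseteq \partial U$ be closed.
Then $\cyl u$ has dimension $n+1$, its top-dimensional cells are degenerate, and it is round if $u$ is.
If $\sigma_n = \sigma_{n-1}$, its type is
\[
\cyl u\colon\; u \lp{} \cyl w \;\celto\; \cyl v \rp{} u.
\]
The pastings are at the distinguished copies of $w$ and $v$, and the factors $u$ are the distinguished copies of $u$.
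Changing $\sigma_n$ exchanges the two sides.
\end{lem}
\begin{proof}
The top-dimensional elements are the $(1,x)$ with $\dim x = n$, and $\tau$ lowers their dimension.
The rest is Lemma \ref{lem:cylinder} transported along \ref{m:dual}, which turns (\ref{eq:boundary}) into
$\bd{n}{\alpha}\cyl_K^\sigma U = U^{\sigma_n\alpha} \cup \cyl(\bd{n-1}{-\sigma_{n-1}\sigma_n\alpha}U)$.
\end{proof}

\begin{dfn}[Units and unitors] \label{dfn:units}
Let $u$ be round of shape $U$, and take all signs to be $+$.
The \emph{unit} on $u$ is $\un u \coloneqq \cyl_{\partial U}u\colon u \celto u$.
If $z$, of shape $Z$, is a rewritable subdiagram of $\bd{}{-}u$ or of $\bd{}{+}u$, then $K \coloneqq \partial U \setminus \inter Z$ is closed and contains the opposite boundary, by \ref{m:subs} and roundness.
The cylinder $\cyl_K u$ is then a \emph{unitor}, of type $u \celto \un z \lp{} u$ or $u \rp{} \un z \celto u$, respectively.
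\end{dfn}

\begin{exm}
Let $f, g\colon x \celto y$ be $1$-cells, $c\colon f \celto g$ a $2$-cell, and $K$ the output vertex.
The signs $(+,+,+)$ give the unitor $\cyl f\colon f \celto \un x \cp{} f$, and $\cyl c\colon c \cp{1} \cyl g \celto \cyl f \cp{1} (\un x \cp{0} c)$ fills its naturality square.
The signs $(+,-,-)$ give the reversed unitor $\cyl f\colon \un x \cp{} f \celto f$, and $\cyl c\colon (\un x \cp{0} c) \cp{1} \cyl g \celto \cyl f \cp{1} c$ again fills its naturality square.
\end{exm}

\begin{lem} \label{lem:invertor}
Let $d\colon v \celto w$ be a degenerate cell.
There are degenerate cells $d^\dagger\colon w \celto v$, $d \cp{} d^\dagger \celto \un v$, and $d^\dagger \cp{} d \celto \un w$.
\end{lem}
\begin{proof}
Write $d = c \circ p$, where $p\colon U \to V$ is a surjective cartesian map of atoms and $\dim V < \dim U = n$.
Note that $p(\bd{}{-}U) = p(\bd{}{+}U) = V$.
Let $U^\dagger$ be the dual of $U$ that reverses only its greatest element.
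By \ref{m:dual}, $p$ is also a cartesian map $U^\dagger \to V$, and we let $d^\dagger$ be its composite with $c$.
Let $M \coloneqq \bd{}{-}U$.
The atom
\[
Z \coloneqq (U \cp{n-1} U^\dagger) \celto \cyl_{\partial M}M
\]
has the same underlying poset as $\cyl_{\bd{}{+}U}U$, so $p \circ \tau\colon Z \to V$ is a fibration of posets.
It is a map on $U$, on $U^\dagger$, and on $\cyl M$, so we only have to check the conditions for a map on the sets $\bd{k}{\alpha}Z$.

For $k < n$, these are copies of $\bd{k}{\alpha}M$, where the conditions hold because $p$ is a map and $p(M) = V$.
For $k \geq n$, the image is $V$ as required, and it remains to check finality.
It is trivial on $Z$, which has a greatest element.
On $\cyl M$, it follows from finality on $M$, since the fibres of $\tau$ are connected.
On $U \cp{} U^\dagger$, every element lies below one of the two maximal elements, and these lie above a common element of $\bd{}{+}U$ that $p$ sends to the top of $V$.
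So $c \circ p \circ \tau$ is a degenerate cell $d \cp{} d^\dagger \celto \un v$.
For the last cell, exchange $U$ and $U^\dagger$.
\end{proof}

\section{Equivalences} \label{sec:eqv}

\subsection{Invertibility up to rewriting}

\begin{dfn}[Equivalence] \label{dfn:eqv}
The set $\eqv X$ of \emph{equivalences} is the largest set $A$ of round diagrams of positive dimension such that, for each $e \in A$ and all parallel round $v, w$ of dimension $\dim e - 1$,
\begin{enumerate}
\item given a rewritable $\bd{}{+}e \submol v$ and a round $u\colon v[\bd{}{-}e/\bd{}{+}e] \celto w$, there is a round $u'\colon v \celto w$ such that $A$ has an element of type $e \lp{} u' \celto u$;
\item given a rewritable $\bd{}{-}e \submol w$ and a round $u\colon v \celto w[\bd{}{+}e/\bd{}{-}e]$, there is a round $u'\colon v \celto w$ such that $A$ has an element of type $u' \rp{} e \celto u$.
\end{enumerate}
We write $u \simeq v$ if there is an equivalence $u \celto v$.
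\end{dfn}

\begin{dfn}[Invertibility up to rewriting]
Let $A$ be a set of round diagrams.
Let $\sim_A$ be the least equivalence relation on round diagrams such that $u \sim_A u[\bd{}{+}h/\bd{}{-}h]$ whenever $\bd{}{-}h \submol u$ is rewritable, and $h$ is in $A$ or is a degenerate cell.
This relation is preserved by round contexts, so we may apply it inside any rewritable subdiagram.
Decomposing the unitors into cells by \ref{m:layer}, we get
\begin{equation} \label{eq:unit}
\un z \lp{} u \sim_A u, \qquad u \rp{} \un z \sim_A u
\end{equation}
for round $u$ and rewritable $z$.
A round diagram $e\colon u \celto v$ is \emph{$A$-invertible} if there is a round $e^*\colon v \celto u$, an \emph{inverse}, with $e \cp{} e^* \sim_A \un u$ and $e^* \cp{} e \sim_A \un v$.

Let $\Winv$ be the greatest fixed point of the monotone operator that sends $A$ to the set of $A$-invertible diagrams, and write $\sim$ for $\sim_\Winv$.
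If every element of $A$ is $A$-invertible, then $A \subseteq \Winv$.
\end{dfn}

\begin{lem} \label{lem:closure}
Let $e, f \in \Winv$ and let $p, q$ be round, all of the same dimension.
Whenever the pastings are defined,
\begin{enumerate}
\item $e^*$, all units, and all degenerate cells are in $\Winv$;
\item $e \lp{} (e^* \lp{} p) \sim p$ and $(q \rp{} e^*) \rp{} e \sim q$, where $e$ is pasted along the boundary of $e^*$;
\item $e \lp{} f$ and $f \rp{} e$ are in $\Winv$;
\item $p \sim q$ if and only if $\Winv$ has an element of type $p \celto q$.
\end{enumerate}
\end{lem}
\begin{proof}
The definition of inverse is symmetric, units are their own inverses by (\ref{eq:unit}), and degenerate cells have inverses by Lemma \ref{lem:invertor}.
This proves (1).
For (2), we have $e \lp{} (e^* \lp{} p) = (e \cp{} e^*) \lp{} p \sim \un(\bd{}{-}e) \lp{} p \sim p$, and dually.

For (3), let $g \coloneqq e \lp{} f\colon u \celto v$ and $g^* \coloneqq f^* \rp{} e^*$.
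By (\ref{eq:unit}) and two uses of (2) in each line,
\begin{align*}
g \cp{} g^* &\sim g \cp{} g^* \cp{} \un u = e \lp{} (f \lp{} (f^* \lp{} (e^* \lp{} \un u))) \sim \un u, \\
g^* \cp{} g &\sim g^* \cp{} g \cp{} \un v = f^* \lp{} (e^* \lp{} (e \lp{} (f \lp{} \un v))) \sim \un v.
\end{align*}
So $g, g^* \in \Winv$.
Applying this to $e^* \lp{} f^*$ shows that $f \rp{} e \in \Winv$.

For (4), suppose that $p \sim q$.
By (1), a backward rewrite along $h$ is a forward rewrite along $h^*$, so $q$ is reached from $p$ by forward rewrites along some $h_1, \ldots, h_m \in \Winv$.
Then $(\cdots(\un p \rp{} h_1) \cdots) \rp{} h_m\colon p \celto q$ is in $\Winv$ by (3).
The converse is immediate.
\end{proof}

\begin{prop} \label{prop:eqv}
We have $\eqv X = \Winv$.
Consequently, the relations $\simeq$ and $\sim$ coincide.
\end{prop}
\begin{proof}
By parts (2) and (4) of Lemma \ref{lem:closure}, $\Winv$ satisfies the two conditions of \ref{dfn:eqv}, with $u' \coloneqq e^* \lp{} u$ and $u' \coloneqq u \rp{} e^*$.
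So $\Winv \subseteq \eqv X$.
Conversely, let $A \coloneqq \eqv X$ and let $e\colon u \celto v$ be in $A$.
By definition, there are round $r, \ell\colon v \celto u$ with $e \cp{} r \sim_A \un u$ and $\ell \cp{} e \sim_A \un v$.
Then
\begin{equation} \label{eq:leftright}
\ell \sim_A \ell \cp{} \un u \sim_A \ell \cp{} e \cp{} r \sim_A \un v \cp{} r \sim_A r,
\end{equation}
so $r \cp{} e \sim_A \un v$, and $e$ is $A$-invertible.
Hence $A \subseteq \Winv$.
\end{proof}

\begin{rmk}
Although we do not need them, \cite[Theorems 2.13 and 2.28]{CH} follow.
The calculation (\ref{eq:leftright}) applies equally when $A$ is the set of bi-invertible diagrams, and the elements of $\Winv$ are weakly invertible by Lemma \ref{lem:closure}(4), so all three notions agree.
Moreover, $\Winv$ is evidently closed under $\sim$.
This gives 2-out-of-3, since $f \sim e^* \lp{} (e \lp{} f)$ and dually.
It also shows that each degenerate round $u$ is an equivalence, since $u \sim \un(\bd{}{-}u) \cp{} u$, which is a unit with degenerate cells pasted onto it.
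\end{rmk}

\subsection{Paths of equivalences}

\begin{dfn}[Path] \label{dfn:path}
Let $u, v$ be $n$-dimensional pasting diagrams, not necessarily round.
A \emph{path} from $u$ to $v$ is a pasting diagram with $n$-boundaries $u$ and $v$, presented as
\[
s = \cH_1 h_1 \cp{n} \cdots \cp{n} \cH_m h_m,
\]
where the $h_i$ are $(n+1)$-dimensional equivalences and the $\cH_i$ are contexts of dimension $n$.
We allow $m = 0$, in which case $s = u = v$.
Its \emph{reverse} is $s^* \coloneqq \cH_m h_m^* \cp{n} \cdots \cp{n} \cH_1 h_1^*$.
\end{dfn}

\begin{lem} \label{lem:paths}
Paths between $n$-dimensional diagrams have the following properties.
\begin{enumerate}
\item They are closed under $\cp{n}$ and under contexts $\cH$ of dimension $n$, with $(\cH s)^* = \cH(s^*)$.
\item An $(n+1)$-dimensional diagram whose top-dimensional cells are degenerate is a path.
\item If $e$ is an $(n+1)$-dimensional equivalence, then so is $e \cp{n} s$.
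\item If $p, q$ are round of dimension $n+1$, then $s \cp{n} s^* \cp{n} p \simeq p$ and $q \cp{n} s^* \cp{n} s \simeq q$.
\end{enumerate}
\end{lem}
\begin{proof}
Use Remark \ref{rmk:contexts} and Proposition \ref{prop:eqv}.
Part (1) is the first equation of (\ref{eq:whisker}), and (2) follows from Lemma \ref{lem:closure}(1).
By the other equations of (\ref{eq:whisker}), parts (3) and (4) are $m$ applications of Lemma \ref{lem:closure}(3) and Lemma \ref{lem:closure}(2), respectively.
\end{proof}

\begin{lem} \label{lem:normal}
The weakly invertible contexts of dimension $n+1$ are those of the form $s \cp{n} \cG(\hole) \cp{n} t$, where $s, t$ are paths and $\cG$ is weakly invertible of dimension $n$.
\end{lem}
\begin{proof}
Such a context is weakly invertible by (\ref{eq:whisker}).
Conversely, the identity, pastings of equivalences, and promotions of weakly invertible contexts have this form, and so do composites:
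\[
s' \cp{n} \cG'(s \cp{n} \cG(\hole) \cp{n} t) \cp{n} t' = (s' \cp{n} \cG's) \cp{n} \cG'\cG(\hole) \cp{n} (\cG't \cp{n} t'). \qedhere
\]
\end{proof}

\section{Natural equivalences} \label{sec:natural}

\begin{dfn}[Natural equivalence] \label{dfn:natural}
Consider triples $(\cF, \cG, \vartheta)$, where $\cF$ and $\cG$ are round contexts $\pd X(v,w) \to \pd X(v',w')$, and $\vartheta$ assigns an equivalence $\vartheta a\colon \cF a \celto \cG a$ to each round $a\colon v \celto w$.
The \emph{natural equivalences} form the largest set $N$ of triples such that, whenever $(\cF,\cG,\vartheta) \in N$ and $a, b\colon v \celto w$ are round, $N$ contains a triple
\[
(\cF_{a,b}(\hole) \cp{} \vartheta b,\; \vartheta a \cp{} \cG_{a,b}(\hole),\; \psi).
\]
We write $\cF \simeq \cG$ if there is a natural equivalence from $\cF$ to $\cG$.
\end{dfn}

\subsection{Moves}

\begin{dfn}[Move]
Let $v, w$ be round, and let $\cP\colon \pd X(v,w) \to \pd X(v',w')$ be a context of dimension $n$, not necessarily round.
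A \emph{basic move} has a source context $\cF$, a target context $\cG$, and a component $\vartheta a\colon \cF a \celto \cG a$ for each round $a\colon v \celto w$.
There are two kinds.
\begin{enumerate}
\item (\emph{Replacement}.)
For an $(n+1)$-dimensional equivalence $h\colon u \celto u'$,
\[
\cF = u \cp{n-1} \cP(\hole), \qquad \cG = u' \cp{n-1} \cP(\hole), \qquad \vartheta a = h \cp{n-1} \cP a,
\]
or the same with $u, u', h$ on the right.
\item (\emph{Cylinder}.)
For signs $\sigma$ and a closed subset $K$ of the boundary of the shape of $\cP$,
\[
\cF = \cP(\hole) \lp{} \cyl w', \qquad \cG = \cyl v' \rp{} \cP(\hole), \qquad \vartheta a = \cyl_K^\sigma(\cP a)
\]
if $\sigma_n = \sigma_{n-1}$, with $\cF$ and $\cG$ exchanged otherwise.
\end{enumerate}
In the second case, $K$ is a subset of the boundary of the shape of each $\cP a$ by \ref{dfn:round}, $\cF$ and $\cG$ are contexts by Remark \ref{rmk:contexts}, and $\vartheta a$ has the stated type by Lemma \ref{lem:twisted}.

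A \emph{move} is the image of a basic move under any context $\cH$ of dimension $n$: it goes from $\cH\cF$ to $\cH\cG$ and has components $\cH(\vartheta a)$.
We write $\cF \approx \cG$ if there is a finite chain of moves $\vartheta_1, \ldots, \vartheta_m$ from $\cF$ to $\cG$.
The \emph{trace} of a non-empty chain is the family $\vartheta a \coloneqq \vartheta_1 a \cp{n} \cdots \cp{n} \vartheta_m a$.
\end{dfn}

\begin{lem} \label{lem:moves}
The relation $\approx$ is an equivalence relation.
For contexts and round diagrams of dimension $n$, whenever the expressions are defined,
\begin{enumerate}
\item $\cF \approx \cG$ implies $\cH\cF\cQ \approx \cH\cG\cQ$, for any $\cH$ and any round $\cQ$;
\item $u \simeq u'$ implies $u \cp{} \cP(\hole) \approx u' \cp{} \cP(\hole)$ and $\cP(\hole) \cp{} u \approx \cP(\hole) \cp{} u'$;
\item $\hole \cp{} \un w \approx \hole \approx \un v \cp{} \hole$ on $\pd X(v,w)$.
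\end{enumerate}
\end{lem}
\begin{proof}
A move is reversed by changing $h$ to $h^*$, or by changing the sign $\sigma_n$.
For (1), moves are closed under $\cH$ by definition.
Replacing $\cP$ with $\cP\cQ$ also takes moves to moves, since the shapes of these two contexts have the same boundary.
Part (2) is a replacement.
Part (3) is given by the unitors, which are cylinder moves with $\cP$ the identity.
\end{proof}

\subsection{Sliding}

\begin{lem} \label{lem:slide}
Let $\vartheta$ be the trace of a chain of moves from $\cF$ to $\cG$, contexts of dimension $n$ on $\pd X(v,w)$.
Then, for all round $a, b\colon v \celto w$,
\[
\cF_{a,b}(\hole) \cp{n} \vartheta b \;\approx\; \vartheta a \cp{n} \cG_{a,b}(\hole).
\]
\end{lem}
\begin{proof}
For a basic replacement, the two sides are equal: by interchange, both are $h \cp{n-1} \cP_{a,b}(\hole)$, or both are $\cP_{a,b}(\hole) \cp{n-1} h$.

For a basic cylinder move, $\cF$ and $\cG$ consist of $\cP$ followed by the contexts that exhibit the distinguished copies in the boundaries of $\vartheta$.
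By (\ref{eq:whisker}), the two sides are therefore
\[
\cP_{a,b}(\hole) \lp{n} \cyl_K^\sigma(\cP b) \qquad \text{and} \qquad \cyl_K^\sigma(\cP a) \rp{n} \cP_{a,b}(\hole).
\]
They do not depend on $\sigma_{n+1}$, so we may take $\sigma_{n+1} = \sigma_n$.
The set $K$ lies in the $(n-1)$-boundary of the shape of $\cP_{a,b}$, hence in its boundary.
The two sides are now the source and target of the cylinder move given by $\cP_{a,b}$, $K$, and $\sigma$.

For a general move, apply $\cH$, which preserves $\cp{n}$ and $\approx$.
Finally, if the statement holds for $\vartheta$ from $\cF$ to $\cF'$ and for $\vartheta'$ from $\cF'$ to $\cG$, then by Lemma \ref{lem:moves}(1)
\[
\cF(\hole) \cp{n} \vartheta b \cp{n} \vartheta' b \approx \vartheta a \cp{n} \cF'(\hole) \cp{n} \vartheta' b \approx \vartheta a \cp{n} \vartheta' a \cp{n} \cG(\hole). \qedhere
\]
\end{proof}

\begin{prop} \label{prop:natural}
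Let $\cF, \cG$ be round contexts with $\cF \approx \cG$.
Then some chain of moves from $\cF$ to $\cG$ has a trace which is a natural equivalence.
\end{prop}
\begin{proof}
Let $N$ be the set of triples $(\cF, \cG, \vartheta)$ as in \ref{dfn:natural} in which $\vartheta$ is the trace of a chain from $\cF$ to $\cG$.
We first show that any round $\cF \approx \cG$ occur in such a triple.
The units $\un(\cF a)$ are equivalences, and form a cylinder move from $\cF$ to itself.
Put this move at the start of a chain from $\cF$ to $\cG$.
Every component of a move is a path, by definition for replacements and by Lemma \ref{lem:paths}(1,2) for cylinders.
So the components of the new trace are equivalences, by Lemma \ref{lem:paths}(3).

Now let $(\cF, \cG, \vartheta) \in N$.
The two contexts in Lemma \ref{lem:slide} are round by \ref{m:paste}, because $\vartheta a$ and $\vartheta b$ are.
They are related by $\approx$, so they occur in a triple of $N$.
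By coinduction, $N$ consists of natural equivalences.
\end{proof}

\section{The division lemma} \label{sec:division}

\begin{dfn}[Weak inverse]
Let $\cE$ be a round context.
A round context $\cE^*$ in the opposite direction is a \emph{weak inverse} of $\cE$ when $\cE^*\cE \simeq \hole$ and $\cE\cE^* \simeq \hole$.
\end{dfn}

\begin{lem} \label{lem:left}
For each weakly invertible round context $\cE$, there is a weakly invertible round context $\cE^*$ with $\cE^*\cE \approx \hole$.
\end{lem}
\begin{proof}
Let $\cE\colon \pd X(a,b) \to \pd X(a',b')$ have dimension $n+1$.
We use induction on $n$, and write $\cp{}$ for $\cp{n}$ throughout.
By Lemma \ref{lem:normal},
\[
\cE = s \cp{} \cG(\hole) \cp{} t,
\]
where $\cG$ is weakly invertible of dimension $n$, $s$ is a path from $a'$ to $\cG a$, and $t$ is a path from $\cG b$ to $b'$.
Since $\cE$ is round, so is $a'$, hence so is $\un a' \cp{} s$ by \ref{m:paste}.
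Its output boundary $\cG a$ is then round, so $\cG$ is round.

We claim that there are a weakly invertible context $\cG^*$ and equivalences $\vartheta a\colon \cG^*\cG a \celto a$ and $\vartheta b\colon \cG^*\cG b \celto b$ such that, on $\pd X(a,b)$,
\begin{equation} \label{eq:square}
\cG^*\cG(\hole) \cp{} \vartheta b \approx \vartheta a \cp{} \hole.
\end{equation}
If $n = 0$, take the identity and two units, and use Lemma \ref{lem:moves}(3).
If $n > 0$, the inductive hypothesis gives a round $\cG^*$ with $\cG^*\cG \approx \hole$, Proposition \ref{prop:natural} gives a trace $\vartheta$ whose components are equivalences, and Lemma \ref{lem:slide} gives (\ref{eq:square}).

Define
\[
\cE^* \coloneqq (\vartheta a)^* \cp{} \cG^*(s^* \cp{} \hole \cp{} t^*) \cp{} \vartheta b\colon\; \pd X(a',b') \to \pd X(a,b).
\]
This context is weakly invertible by Lemma \ref{lem:normal}.
It is round by \ref{m:paste}, as its last factor is round.
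We compute, using Lemma \ref{lem:moves} at each step:
\begin{align*}
\cE^*\cE
&= \big((\vartheta a)^* \cp{} \cG^*s^* \cp{} \cG^*s\big) \cp{} \cG^*\cG(\hole) \cp{} \big(\cG^*t \cp{} \cG^*t^* \cp{} \vartheta b\big)
&& \text{by (\ref{eq:whisker})} \\
&\approx (\vartheta a)^* \cp{} \cG^*\cG(\hole) \cp{} \vartheta b
&& \text{by Lemma \ref{lem:paths}(4)} \\
&\approx (\vartheta a)^* \cp{} \vartheta a \cp{} \hole
&& \text{by (\ref{eq:square})} \\
&\approx \un a \cp{} \hole
&& \text{by replacement} \\
&\approx \hole
&& \text{by a unitor.} \qedhere
\end{align*}
\end{proof}

\begin{thm} \label{thm:main}
Let $\cE$ be a weakly invertible round context.
Then $\cE$ has a weak inverse which is itself weakly invertible.
Moreover, both natural equivalences can be taken to be traces of finite chains of moves.
\end{thm}
\begin{proof}
Two applications of Lemma \ref{lem:left} give weakly invertible round contexts $\cE^*, \cE^{**}$ with $\cE^*\cE \approx \hole$ and $\cE^{**}\cE^* \approx \hole$.
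By Lemma \ref{lem:moves},
\[
\cE\cE^* \approx \cE^{**}\cE^*\cE\cE^* \approx \cE^{**}\cE^* \approx \hole.
\]
Proposition \ref{prop:natural} turns $\cE^*\cE \approx \hole$ and $\cE\cE^* \approx \hole$ into natural equivalences.
\end{proof}

\begin{lem}[Division lemma] \label{lem:division}
Let $\cE\colon \pd X(v,w) \to \pd X(v',w')$ be a weakly invertible round context.
For each round $b\colon v' \celto w'$, there is a round $a\colon v \celto w$ with $\cE a \simeq b$.
For round $a, a'\colon v \celto w$, if $\cE a \simeq \cE a'$, then $a \simeq a'$.
\end{lem}
\begin{proof}
Let $\cE^*$ be as in Theorem \ref{thm:main}.
Then $a \coloneqq \cE^*b$ satisfies $\cE a \simeq b$.
By Proposition \ref{prop:eqv}, $\simeq$ is an equivalence relation preserved by round contexts, so $\cE a \simeq \cE a'$ implies $a \simeq \cE^*\cE a \simeq \cE^*\cE a' \simeq a'$.
\end{proof}

\end{document}
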